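\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{propo}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\tl}{\tilde{\lambda}}
\newcommand{\tN}{\tilde{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ex}{\mathsf{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ang}[1]{\langle#1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcounter{note}
\newcommand{\noteitem}[1]{\par\medskip\noindent\refstepcounter{note}\label{#1}\{\thenote\}\ }
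\newcommand{\nt}[1]{\textsuperscript{\{\ref{#1}\}}}

\begin{document}

\title{\Large\textbf{\sffamily The modular polymer oscillator at arbitrary scales}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a modular polymer representation of the Weyl algebra, the harmonic oscillator has to be regularized with a length scale and a momentum scale. Yargic and Geiller found its spectrum when the product of these scales is an integer multiple of $2\pi\hbar$, and left the generic case open. We treat all scales, all modular lattices and all superselection sectors. For an irrational multiple, a sector is the Hofstadter model on the plane or on a cylinder whose circumference $(N,\tN)$ can be any non-zero integer vector. Cylinders with $N\tN=0$ reduce to the almost Mathieu operator. For all the other cylinders, at every irrational flux and every phase, we prove that the spectrum is purely singular continuous at the self-dual coupling and purely absolutely continuous otherwise, with multiplicity $2|\tN|$ below this coupling and $2|N|$ above it. This extends the all-phase theorems of Avila and of Jitomirskaya from the coordinate axes to every rational direction. We also show that these sectors have no bound states for any periodic $C^1$ potential.
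\end{abstract}

\tableofcontents

\section{Motivations}

If spacetime is not a continuum at short distances, then infinitesimal translations need not be observables. Quantum mechanics can accommodate this through irregular representations of the Weyl algebra, to which the Stone--von Neumann theorem does not apply. The best known is the polymer representation suggested by loop quantum gravity \cite{AFW}. Another line of thought replaces the choice between position and momentum by the choice of a lattice in phase space \cite{Zak,FLM}.

Yargic and Geiller \cite{YG} combined these ideas in the modular polymer (MP) representations, which have neither a position nor a momentum operator. The underlying states appeared earlier as Zak states \cite{BMPS,CMS}. As a test of the physical content of these representations, \cite{YG} studies a harmonic oscillator regularized with a length $\lambda$ and a momentum $\tl$. Its spectrum is computed there for rectangular lattices when the \emph{flux} $\alpha=\lambda\tl/2\pi\hbar$ is an integer. The kinetic and potential energies then commute, and the two scales cannot both be small. The case of non-integer flux was left open.

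Two features shape this problem. First, the MP Hilbert space is a direct sum of superselection sectors, and not a direct integral. A single exceptional sector can contain normalizable bound states, so a result for almost every sector does not determine the spectral type. Second, a modular lattice need not be rectangular. At irrational flux, a sector is the Hofstadter model \cite{Hof} on $\Z^2$ or on a cylinder $\Z^2/\Z(N,\tN)$, and every circumference $(N,\tN)$ occurs for some lattice.

When $N\tN=0$ the cylinder reduces to the almost Mathieu operator, for which results at every phase are available. The spectrum is purely absolutely continuous below the self-dual coupling by a theorem of Avila \cite{Avila}, and purely singular continuous at this coupling by a theorem of Jitomirskaya \cite{Jit}. Above it, the threshold for localization has recently been found \cite{JL,HWY}.

Much less is known about the \emph{oblique} cylinders, for which $N\tN\neq0$. The direction $(1,1)$ gives the chiral gauge \cite{JKchiral}, a limiting case of the extended Harper model, whose spectral type is studied for almost every phase in \cite{AJM,Han}. A general direction gives a difference operator of higher order. The closest all-phase result that we know for such operators is due to Wang, Xu and Zhou \cite{WXZ}. It concerns constant hopping amplitudes, and requires a Diophantine flux and a two-dimensional center, that is, a single open channel.

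In this paper we determine the spectral type of every oblique cylinder, for every coupling, flux and phase. At irrational flux there is no localized regime. The spectrum is purely singular continuous at the self-dual coupling. At any other coupling it is purely absolutely continuous, with $|\tN|$ or $|N|$ open channels, and this identifies the Hamiltonian up to unitary equivalence. No Diophantine condition is needed. Together with the remaining cases, which follow from known results, this answers the question of \cite{YG}.

The main tool is a lower bound on the spectral density in terms of the difference between the retarded and advanced fundamental solutions. Unlike the spectral density, this difference is continuous in the phase and can be carried from one cylinder to another. The absence of bound states has a separate proof, which plays the virial theorem against the invariance of the rotation number.

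Section \ref{sec:2} describes the sectors and recalls what we need about the almost Mathieu operator. Section \ref{sec:3} states the classification and reduces it to two results, which are proved in sections \ref{sec:4} and \ref{sec:5}. Section \ref{sec:6} lists some open questions. A superscript \{$n$\} points to a numbered note in the appendix, where the corresponding calculation is carried out.

\section{Modular polymer representations}
\label{sec:2}

Throughout, $\T=\R/\Z$ and $\ex(t)=e^{2\pi it}$. Inner products are antilinear in the first argument.

\subsection{Weyl algebra and modular lattices}

The Weyl algebra is generated by unitaries $\hat W_\X$, with $\X=(x,\tilde x)\in\R^2$, subject to
\begin{equation}
\hat W_\X\hat W_\Y=e^{\frac i2\sigma(\X,\Y)/\hbar}\,\hat W_{\X+\Y},\qquad \sigma(\X,\Y)=\tilde xy-x\tilde y .
\end{equation}
A modular lattice is a lattice $\Lambda\subset\R^2$ whose cell has area $2\pi\hbar$. The operators $\hat W_\K$ with $\K\in\Lambda$ commute. The MP Hilbert space $\HS^\Lambda_{\rm MP}$ is generated by a normalized joint eigenvector $\varphi_0$ of these operators. The vectors $\hat W_\X\varphi_0$, with $\X$ in a cell of $\Lambda$, form an orthonormal basis.

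The choice of lattice matters for a given Hamiltonian. Indeed, a unitary map intertwining each Weyl operator with itself exists between $\HS^\Lambda_{\rm MP}$ and $\HS^{\Lambda'}_{\rm MP}$ exactly when $\Lambda\cap\Lambda'$ has rank two.\nt{n:equiv}

\subsection{Superselection sectors}

Let $U=\hat W_{(\lambda,0)}$ and $V=\hat W_{(0,\tl)}$, so that $VU=\ex(\alpha)UV$. For mass $m$ and frequency $\omega$, the regularized Hamiltonian of \cite{YG} is
\begin{equation}
\hat H_{(\lambda,\tl)}=\frac{\hbar^2}{2m\lambda^2}(2+2g-h),\qquad h=U+U^{-1}+g(V+V^{-1}),\qquad g=\Big(\frac{m\omega\lambda}{\tl}\Big)^2 .
\end{equation}
We will work with $h$. For $\bn=(a,b)\in\Z^2$ we define
\begin{equation}
W_\bn=\hat W_{(a\lambda,b\tl)}=\ex(\alpha ab/2)U^aV^b,\qquad \Gamma=\{(a,b)\in\Z^2:(a\lambda,b\tl)\in\Lambda\}.
\end{equation}
The superselection sector of a basis vector $\varphi$ is spanned by the vectors $\varphi_\bn=W_\bn\varphi$. These form an orthonormal basis of the sector when $\bn$ runs over representatives of $\Z^2/\Gamma$. We call their finite linear combinations \emph{finite vectors}. The MP Hilbert space is the direct sum of its sectors.

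Except in section \ref{sec:rat}, we take $\alpha$ irrational. Two independent elements of $\Gamma$ would give non-commuting Weyl operators, so either $\Gamma=\{0\}$ or $\Gamma=\Z(N,\tN)$. In the second case we put $Z=W_{(N,\tN)}$. Then $Z\varphi=\ex(\theta)\varphi$ for some \emph{phase} $\theta\in\T$, and we denote the sector by $\HS_\theta$. All phases occur in $\HS^\Lambda_{\rm MP}$, and all $(N,\tN)\neq(0,0)$ occur as $\Lambda$ varies.\nt{n:sectors}

The position along the cylinder $\Z^2/\Gamma$ is measured by $X(\bn)=\tN a-Nb$, and we have
\begin{equation}\label{cov}
Z\varphi_\bn=\ex\big(\theta+\alpha X(\bn)\big)\varphi_\bn .
\end{equation}
For example, when $\tN=1$ the vectors $|n\rangle=U^n\varphi$ form a basis in which
\begin{equation}
h|n\rangle=|n+1\rangle+|n-1\rangle+g\,\ex\big(\theta+\alpha(n-\tfrac N2)\big)|n-N\rangle+g\,\ex\big(-\theta-\alpha(n+\tfrac N2)\big)|n+N\rangle .
\end{equation}

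The unitaries $U$ and $V$ generate the irrational rotation algebra $\mathcal A$. This $C^*$-algebra is simple, so norms and spectra are the same in all of its representations. We write $\Sigma$ for the spectrum of $h$, and $\tau$ for the trace, which is defined by $\tau(W_\bn)=\delta_{\bn,0}$.

The state $\tau_\theta(A)=\ang{\varphi,A\varphi}$ takes the value $\ex(k\theta)$ on $Z^k$ and vanishes on the other $W_\bn$. By linearity and density, $\tau_\theta(A)$ is continuous in $\theta$ for every $A\in\mathcal A$, and
\begin{equation}\label{fourier}
\int_\T\ex(-k\theta)\,\tau_\theta(A)\,\dd\theta=\tau(Z^{-k}A).
\end{equation}
We denote the spectral measures of $h$ in the states $\tau_\theta$ and $\tau$ by $\mu_\theta$ and $\nu$. The latter is the density of states. By \eqref{cov}, the spectral measure of $\varphi_\bn$ is $\mu_{\theta+\alpha X(\bn)}$.

\subsection{The almost Mathieu operator}

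For $x\in\T$, the algebra $\mathcal A$ has two representations on $\ell^2(\Z)$, given by
\begin{align}
\pi_x:&\quad U\delta_n=\delta_{n+1},\qquad V\delta_n=\ex(x+n\alpha)\delta_n,\\
\tilde\pi_x:&\quad V\delta_n=\delta_{n-1},\qquad U\delta_n=\ex(x+n\alpha)\delta_n .
\end{align}
In either one, $\tau$ is the average over $x$ of the state defined by $\delta_0$. The operator $h_x=\pi_x(h)$ is the almost Mathieu operator with coupling $g$, and $\tilde h_x=\tilde\pi_x(h)$ is $g$ times the one with coupling $1/g$. The transfer matrices of $h_x$ are
\begin{equation}
T_n(x)=T(x+(n-1)\alpha)\cdots T(x),\qquad T(x)=\begin{pmatrix}E-2g\cos2\pi x&-1\\1&0\end{pmatrix}.
\end{equation}
We will use the following known results.
\begin{itemize}
\item[(A)] $\Sigma$ is a Cantor set \cite{AJ} of Lebesgue measure $|\Sigma|=4|1-g|$ \cite{Last,JKmeasure,AK}.
\item[(B)] The measure $\nu$ has no atoms (see \cite{Shubin}). It is absolutely continuous if $g\neq1$ \cite{AD}.
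\item[(C)] If $g=1$, no $h_x$ has an eigenvalue \cite{Jit}. If $g>1$, no $h_x$ has absolutely continuous spectrum \cite{LS}. The spectrum is then purely singular continuous if $\ln g<R(\alpha,x)$ and pure point if $\ln g>R(\alpha,x)$ \cite{JL,HWY}, where, omitting a vanishing factor,
\[
R(\alpha,x)=\max_\pm\limsup_{n\to\infty}\frac{-1}n\ln\prod_{j=1}^n|2\sin\pi j\alpha|\,|2\sin\pi(2x\pm j\alpha)| .
\]
\item[(D)] If $\alpha$ is replaced by a reduced fraction $r/s$, then $\tr T_s(x)=\Delta(E)-2g^s\cos2\pi sx$, where $\Delta$ is a real monic polynomial of degree $s$ \cite{Chambers}.
\end{itemize}
In the next four results $g<1$. We set $\beta(\alpha)=\limsup_{s\to\infty}-s^{-1}\ln{\rm dist}(s\alpha,\Z)$.
\begin{itemize}
\item[(E)] The union $\Sigma_s=\{E\in\R:|\Delta(E)|\leq2+2g^s\}$ of the spectra at flux $r/s$ consists of at most $s$ intervals, and $|\Sigma_s|\leq4(1-g)+4\pi g^{s/2}$. Its Hausdorff distance from $\Sigma$ is $O(|\alpha-r/s|^{1/2})$ \cite{AMS}.
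\item[(F)] If $\beta(\alpha)=0$, there are $K,\gamma>0$ such that $\int_\T|\ang{\delta_n,f(\tilde h_x)\delta_0}|\,\dd x\leq Ke^{-\gamma|n|}\|f\|_\infty$ for all $n$ and all bounded continuous $f$ \cite[Theorem 1.1]{JKruger}.
\item[(G)] If $E\in\Sigma$ and $|t|\leq t_0=-(\ln g)/2\pi$, then $n^{-1}\int_\T\ln\|T_n(x+it)\|\,\dd x\to0$ \cite[Appendix A]{Global}.
\item[(H)] By (G) and Kotani theory \cite{Simon}, for almost every $x$ the operator $h_x$ is reflectionless at almost every $E\in\Sigma$. This means that its two Weyl solutions at $E+i0$ are linearly independent and, up to normalization, complex conjugate.
\end{itemize}
We will need (G) in a uniform form.\nt{n:growth} For every $\eta>0$ there are $K_\eta,\epsilon_\eta>0$ such that
\begin{equation}\label{growth}
\|T_n(x+it)^{\pm1}\|\leq K_\eta e^{\eta n},\qquad n\geq0,\quad x\in\T,\quad t\in\{0,\pm t_0\},
\end{equation}
for every flux within $\epsilon_\eta$ of $\alpha$ and every complex energy within $\epsilon_\eta$ of $\Sigma$.

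\section{Dynamics of the harmonic oscillator}
\label{sec:3}

\subsection{Irrational flux}

Let us say that $h$ is of type ${\rm AC}(k)$ in a sector if it is unitarily equivalent there to $k$ copies of multiplication by $E$ on $L^2(\Sigma,\dd E)$. We say that it is of type SC if its spectrum is purely singular continuous.

\begin{theo}\label{main}
Let $\alpha$ be irrational and let $\Lambda$ be any modular lattice. In every superselection sector, the spectrum of $h$ is the Cantor set $\Sigma$, and its type is as follows.
\[
\begin{array}{l|ccc}
&g<1&g=1&g>1\\ \hline
\Gamma=\{0\}&{\rm AC}(\infty)&{\rm SC}&{\rm AC}(\infty)\\
\Gamma=\Z(0,\tN)&{\rm AC}(2|\tN|)&{\rm SC}&\text{singular}\\
\Gamma=\Z(N,0)&\text{singular}&{\rm SC}&{\rm AC}(2|N|)\\
\Gamma=\Z(N,\tN),\ N\tN\neq0&{\rm AC}(2|\tN|)&{\rm SC}&{\rm AC}(2|N|)
\end{array}
\]
In the second and third rows, $h$ is equivalent to $\bigoplus_{\tN x=\theta}h_x$ and $\bigoplus_{Nx=\theta}\tilde h_x$ respectively, so the two singular entries are described by {\rm(C)}.
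\end{theo}

The new content is the last row. The first three amount to known results once the sectors have been identified.

\begin{proof}
We rely on Proposition \ref{nobound}, which excludes eigenvalues when $N\tN\neq0$, and on Proposition \ref{mult}, which gives the type ${\rm AC}(2|\tN|)$ when $g<1$ and $\tN\neq0$.

The spectrum is $\Sigma$ because $\mathcal A$ is simple. The two direct sums are obtained by diagonalizing $V$ or $U$, and for $\Gamma=\{0\}$ one finds in the same way $h\simeq\int^\oplus_\T h_x\,\dd x$.\nt{n:sectors}

Let $g<1$. Proposition \ref{mult} gives the second and fourth rows. In particular each $h_x$ is of type ${\rm AC}(2)$, so their direct integral is of type ${\rm AC}(\infty)$. The third row follows from (C).

The substitution $(U,V)\mapsto(V,U^{-1})$ preserves the commutation relation. It exchanges $|N|$ with $|\tN|$ and, up to a rescaling of $h$, $g$ with $1/g$. This gives the column $g>1$.

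For $g=1$ we have $|\Sigma|=0$, so it suffices to exclude eigenvalues. In the first row every $\varphi_\bn$ has spectral measure $\nu$, and we use (B). The next two rows follow from (C), and the last from Proposition \ref{nobound}.
\end{proof}

\subsection{Rational flux}
\label{sec:rat}

For a reduced fraction $\alpha=r/s$, ordinary Bloch theory is sufficient.\nt{n:rat} The operators $U^s$ and $V^s$ commute with $U$ and $V$. In a sector, their joint spectral values $(e^{i\kappa},e^{i\tilde\kappa})$ fill a coset $\mathcal T$ of a closed subgroup of the two-torus, of dimension $2-{\rm rank}\,\Gamma$. The spectrum of $h$ consists of the solutions of
\begin{equation}\label{bloch}
\Delta(E)=2\cos\kappa+2g^s\cos\tilde\kappa,\qquad(e^{i\kappa},e^{i\tilde\kappa})\in\mathcal T .
\end{equation}
If $\Gamma$ has rank two, the sector is finite-dimensional. Otherwise the spectrum is purely absolutely continuous, unless the right-hand side of \eqref{bloch} is constant on a component of $\mathcal T$. This requires $g=1$ and $\Gamma=\Z(N,\pm N)$, and such a component contributes the zeros of $\Delta$ as eigenvalues. For $s=1$ we have $\Delta(E)=E$, which is the situation studied in \cite{YG}.

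\subsection{Discussion}

Since Theorem \ref{main} holds in every sector, it gives the spectral type of $\hat H_{(\lambda,\tl)}$ on the whole non-separable Hilbert space. At irrational flux, a normalizable energy eigenstate can exist only if one term of the Hamiltonian has a strictly larger coefficient than the other, and a multiple of the displacement in that term belongs to $\Lambda$. This is very different from the polymer oscillator, whose spectrum is pure point \cite{BPV}. The choice $\tl=m\omega\lambda$, which respects the symmetry between position and momentum, leads to singular continuous spectrum for every lattice.

The multiplicities have a simple interpretation. For $g<1$, a particle in the Hofstadter model propagates along the direction of $U$ \cite{BBC}. The lattice lines in this direction wind around the cylinder as $|\tN|$ helices, each of which carries two opposite currents. The theorem says that the coupling between the helices neither closes a channel nor traps a state.

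\section{Absence of bound states}
\label{sec:4}

The result of this section is not specific to the oscillator. For a real function $v$ on $\T$, let $\hat v$ be the function of $V$ which takes the value $v(x)$ at $V=\ex(x)$. The oscillator corresponds to $v(x)=2g\cos2\pi x$.

\begin{propo}\label{nobound}
Let $\alpha$ be irrational, $N\tN\neq0$ and $v\in C^1(\T,\R)$. Then $h_v=U+U^{-1}+\hat v$ has no eigenvalue in $\HS_\theta$, for any $\theta$.
\end{propo}

As in \cite{AJM,Jit}, we start from the Wronskian of the Fourier transform of an eigenvector. We then compute a derivative of the rotation number, in the spirit of \cite{AKmono}, using the modified Pr\"ufer variables of \cite{KRS}.

\begin{proof}
We may take $N>0$. Suppose that $h_v\psi=E\psi$ with $\psi\neq0$, and define $u_n\in L^2(\T)$ by $u_n(x)=\sum_b\ang{U^nV^b\varphi,\psi}\,\ex(bx)$. With $\theta'=\theta-\alpha N\tN/2$, we have for almost every $x$\nt{n:quasi}
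\begin{equation}\label{quasi}
u_{n+1}+u_{n-1}+v(x+n\alpha)u_n=Eu_n,\qquad u_{n+N}(x)=\ex(\tN x-\theta')\,u_n(x+N\alpha).
\end{equation}
The squares of these functions are related by the isometry $SF(x)=\ex(2\tN x-2\theta')F(x+N\alpha)$ of $L^1(\T)$. Since $\tN\neq0$, the iterates of a Fourier mode under $S$ are orthonormal in $L^2(\T)$. By density it follows that
\begin{equation}\label{mean}
\Big\|\sum_{l=0}^{L-1}S^lF\Big\|_1=o(L)\qquad\text{for every }F\in L^1(\T).
\end{equation}

\emph{The current does not vanish.} The Wronskian $w=\im(u_n\bar u_{n-1})$ is independent of $n$. By \eqref{quasi} it is invariant under $x\mapsto x+N\alpha$, and therefore constant almost everywhere. Suppose that $w=0$. Then $u(x)$ is a complex multiple of a real sequence. Put $F(x)=u_n(x)/\bar u_n(x)$ for any $n$ with $u_n(x)\neq0$, and $F(x)=0$ if there is no such $n$. Then $SF=F$, and \eqref{mean} gives $F=0$, which contradicts $\psi\neq0$. Hence $w\neq0$.

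\emph{The virial identity.} Regard $X$ as the operator $\varphi_\bn\mapsto X(\bn)\varphi_\bn$, and let $h(t)=\ex(tX)h_v\ex(-tX)$. This conjugation multiplies $U$ by $\ex(\tN t)$ and $V$ by $\ex(-Nt)$, so $h(t)$ is differentiable in norm. We have $\ang{\ex(tX)\psi,(h(t)-h_v)\psi}=0$. Dividing by $t$ and letting $t\to0$ gives
\[
N\ang{\psi,\widehat{v'}\psi}=2\pi i\tN\ang{\psi,(U-U^{-1})\psi}.
\]
Since $\im\ang{\psi,U\psi}=\sum_{n=0}^{N-1}\int\im(\bar u_nu_{n-1})\,\dd x=-Nw$, this reads
\begin{equation}\label{virial}
\sum_{n=0}^{N-1}\int_\T v'(x+n\alpha)|u_n(x)|^2\,\dd x=4\pi\tN w .
\end{equation}

\emph{Translating the potential produces no winding.} Let $y_n$ be the real solution at energy $E$ for the potential $v(x+t+n\alpha)$, with $(y_0,y_{-1})=(1,0)$. Because $w\neq0$, there is a unique $z_n\in\C\setminus\{0\}$ such that $(y_n,y_{n-1})=\im(z_nu_n,z_nu_{n-1})$. With $d_n=v(x+t+n\alpha)-v(x+n\alpha)$ one finds\nt{n:prufer}
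\begin{equation}\label{prufer}
\frac{z_{n+1}}{z_n}=1+\frac{id_n}{2w}\Big(|u_n|^2-\bar u_n^2\,\frac{\bar z_n}{z_n}\Big).
\end{equation}
This ratio is real only when it equals $1$. Its principal argument is therefore continuous in $t$, and is bounded by a constant times $|t|\,|u_n|^2$. Let $\Phi_n(x,z_0,t)$ be the sum of the first $n$ such arguments. We use this notation for any initial value $z_0\neq0$ in \eqref{prufer}.

For the solution $y$, the value $z_0$ does not depend on $t$. Thus $\Phi_n$ is the angle swept by $z_n$ as the translation grows from $0$ to $t$. The angle swept by $(y_n,y_{n-1})$ is the difference between the continuously lifted Pr\"ufer angles at the phases $x+t$ and $x$. It is $o(n)$, because the Pr\"ufer angle divided by $n$ converges uniformly to a constant, the rotation number \cite{Herman}. The two vectors are related by a real linear isomorphism which does not depend on $t$, and such a map preserves half-turns. Hence, for each $t$ and almost every $x$,
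\begin{equation}\label{nowind}
\Phi_n(x,z_0,t)=o(n).
\end{equation}

\emph{The virial identity forces winding.} Fix $L$ and put $\Psi_t(x)=\min_{|z|=1}\tN\,\Phi_{LN}(x,z,t)$. By \eqref{prufer}, uniformly in $z$,
\[
\lim_{t\to0}\frac{\Phi_{LN}(x,z,t)}t=\frac1{2w}\sum_{n=0}^{LN-1}v'(x+n\alpha)\big(|u_n|^2-\re(z^2u_n^2)\big).
\]
Let $F=\sum_{n=0}^{N-1}v'(x+n\alpha)u_n^2$. Dominated convergence, \eqref{quasi} and \eqref{virial} give
\[
\lim_{t\downarrow0}\frac1t\int_\T\Psi_t\,\dd x=2\pi\tN^2L-\frac{|\tN|}{2|w|}\Big\|\sum_{l=0}^{L-1}S^lF\Big\|_1 .
\]
By \eqref{mean} we can fix $L$, and then $t>0$, such that $\int\Psi_t\,\dd x>0$.

Now $u_{n+LN}(x)$ differs from $u_n(x+LN\alpha)$ by a phase factor independent of $n$, which can be absorbed into $z$. Therefore
\[
\tN\,\Phi_{kLN}(x,z_0,t)\geq\sum_{j=0}^{k-1}\Psi_t(x+jLN\alpha).
\]
By the ergodic theorem, the right-hand side grows linearly in $k$ for almost every $x$. This contradicts \eqref{nowind}.
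\end{proof}

Both arithmetic assumptions are needed. For $N\tN=0$ there can be eigenvalues by (C). For integer flux and $g=1$, the operator $h$ vanishes identically in a sector where $UV=-1$.

\section{Absolute continuity and multiplicity}
\label{sec:5}

In this section $\alpha$ is irrational, $g<1$ and $\tN\neq0$. We choose the generator of $\Gamma$ so that $\tN>0$. Following \cite{AD,Avila}, we treat the cases $\beta(\alpha)=0$ and $\beta(\alpha)>0$ separately.

\subsection{Subexponential approximation}

In the first case we use the dynamical localization of the dual family, which was applied to transport in a related way in \cite{GK}.

\begin{propo}\label{subexp}
If $\beta(\alpha)=0$, then $\mu_\theta$ is absolutely continuous for every $\theta$.
\end{propo}

\begin{proof}
Define complex measures $\nu_k$ by $\int f\,\dd\nu_k=\tau(Z^{-k}f(h))$. The Cauchy--Schwarz inequality bounds this by $\|f\|_{L^2(\nu)}$, so $\nu_k\ll\nu$. The vector $\tilde\pi_x(Z^k)\delta_0$ equals $\delta_{-k\tN}$ up to a phase. By (F), the total variation of $\nu_k$ is thus at most $Ke^{-\gamma|k|}$.

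The series $\sum_k\ex(k\theta)\nu_k$ therefore converges in total variation, and its sum is absolutely continuous by (B). When tested against a continuous $f$, this sum and $\mu_\theta$ give continuous functions of $\theta$. These have the same Fourier coefficients by \eqref{fourier}, so they agree for every $\theta$.
\end{proof}

\subsection{The commutator function}

We now return to an arbitrary irrational flux. Let $c_x(n,n';E)$ be the solution in $n$ of the difference equation $h_xc=Ec$ with $c_x(n',n')=0$ and $c_x(n'+1,n')=1$. For real $E$ this is a real antisymmetric matrix. It is the difference of the retarded and advanced fundamental solutions, like the commutator function of a free field. We define
\begin{equation}\label{coef}
C_{(a,b)}(E)=\ex(-\alpha ab/2)\int_\T\ex(-bx)\,c_x(a,0;E)\,\dd x,\qquad C(E)=\sum_{\bn\in\Z^2}C_\bn(E)W_\bn .
\end{equation}
The formal series $C(E)$ has finitely many terms for each $a$, and its matrix in the representation $\pi_x$ is $c_x$. In particular $\bar C_\bn=-C_{-\bn}$.

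Since $c_x(a,0)$ is an entry of a transfer matrix or of its inverse, shifting the contour in \eqref{coef} by $\pm it_0$ and using \eqref{growth} gives
\begin{equation}\label{decay}
|C_{(a,b)}(E)|\leq K_\eta\,e^{\eta|a|}g^{|b|},\qquad E\in\Sigma,\quad\eta>0 .
\end{equation}
As $\tN\neq0$, these coefficients decay exponentially along each coset of $\Gamma$. For finite vectors $\psi,\psi'\in\HS_\theta$ we can therefore set $\ang{\psi,C(E)\psi'}=\sum_\bn C_\bn(E)\ang{\psi,W_\bn\psi'}$. This series converges uniformly in $\theta$ and $E\in\Sigma$, and defines an anti-Hermitian form.

Let $\rho_\psi(E)$ denote the density of the absolutely continuous part of the spectral measure of $\psi$.

\begin{propo}\label{ineq}
For every $\theta$ and all finite vectors $\psi,\psi'\in\HS_\theta$, we have
\begin{equation}\label{key}
\rho_\psi(E)+\rho_{\psi'}(E)\geq\frac1\pi\,|\ang{\psi,C(E)\psi'}|\qquad\text{for almost every }E\in\Sigma .
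\end{equation}
\end{propo}

\begin{proof}
Consider first $h_x$. By (H), for almost every $x$ and almost every $E\in\Sigma$ there is a solution $u$ such that, for all finitely supported $\xi$,\nt{n:kotani}
\begin{equation}\label{kotani}
2\pi\rho_\xi(E)=|\ang{u,\xi}|^2+|\ang{\bar u,\xi}|^2,\qquad i\ang{\xi,c_x\xi}=|\ang{u,\xi}|^2-|\ang{\bar u,\xi}|^2 .
\end{equation}
To transfer this to $\HS_\theta$, write $\psi=A\varphi$, where $A$ is a finite combination of the $W_\bn$. Keep $A$ fixed as $\theta$ varies. For a continuous $f\geq0$, the function
\[
F(\theta)=\ang{A\varphi,f(h)A\varphi}\pm\frac i{2\pi}\int_\Sigma f(E)\ang{A\varphi,C(E)A\varphi}\,\dd E
\]
is real and continuous. If $Q$ is a polynomial, replacing $A$ by $AQ(Z)$ multiplies $F$ by $|Q(\ex(\theta))|^2$. Averaging over $\theta$ turns $\tau_\theta$ into $\tau$, which we can evaluate in the representations $\pi_x$. With $\xi_x=\pi_x(AQ(Z))\delta_0$, this gives
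\[
\int_\T|Q(\ex(\theta))|^2F(\theta)\,\dd\theta=\int_\T\Big[\ang{\xi_x,f(h_x)\xi_x}\pm\frac i{2\pi}\int_\Sigma f(E)\ang{\xi_x,c_x\xi_x}\,\dd E\Big]\dd x\geq0,
\]
where the inequality follows from \eqref{kotani}. Translates of the Fej\'er kernels have the form $|Q|^2$, so $F(\theta)\geq0$ for every $\theta$.

Since $f$ is arbitrary, this is an inequality between measures. Its absolutely continuous part is $2\pi\rho_\psi\geq|\ang{\psi,C\psi}|$ on $\Sigma$. We apply it to $\psi+z\psi'$ and $\psi-z\psi'$ with $|z|=1$, and add the results. By the parallelogram law, $\pi(\rho_\psi+\rho_{\psi'})\geq|\im(z\ang{\psi,C\psi'})|$. Taking the supremum over a countable dense set of $z$ gives \eqref{key}.
\end{proof}

\subsection{Exponential approximation}

Suppose now that $\beta(\alpha)>0$. Then there are $\gamma>0$ and infinitely many reduced fractions with $|\alpha-r/s|\leq e^{-\gamma s}$. All limits below are taken along this sequence, and $\Delta$ is the polynomial associated with $r/s$ in (D).

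We call a quantity \emph{negligible} if it is $O(e^{-\gamma's})$ for some $\gamma'>0$, uniformly in the other variables. Since $\eta$ is arbitrary in \eqref{growth}, a negligible quantity remains so after multiplication by a fixed number of such transfer matrices of length $O(s)$.

\begin{propo}\label{limits}
Let $f$ be a Lipschitz function with compact support in $(-2,2)$, and let $M\geq1$ be an integer. Then, uniformly in $\theta$,
\begin{align}
\int f(\Delta(E))\,\dd\mu_\theta(E)&\longrightarrow\frac1\pi\int_0^\pi f(2\cos\kappa)\,\dd\kappa,\label{lim1}\\
\int_\Sigma f(\Delta(E))\sgn(\Delta'(E))\,\ang{U^{Ms}\varphi,C(E)\varphi}\,\dd E&\longrightarrow2\int_0^\pi f(2\cos\kappa)\sin M\kappa\,\dd\kappa .\label{lim2}
\end{align}
\end{propo}

\begin{proof}
The ``magic formula'' for periodic operators \cite{DKS} persists at flux $\alpha$ in the approximate form\nt{n:magic}
\begin{equation}\label{magic}
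\|\Delta(h)-U^s-U^{-s}\|\longrightarrow0 .
\end{equation}
By polynomial approximation, $\|f(\Delta(h))-f(U^s+U^{-s})\|\to0$. Since $\tN\neq0$ we have $\tau_\theta(U^{js})=\delta_{j,0}$, so $U^s$ is uniformly distributed on the circle in the state $\tau_\theta$. This proves \eqref{lim1}.

For \eqref{lim2}, let $D_x(E)=\Delta(E)-2g^s\cos2\pi sx$, and let $c_x^{\rm per}$ be the commutator function at flux $r/s$. Floquet theory gives\nt{n:floquet}
\begin{equation}\label{floquet}
\int_\R f(D_x)\sgn(\Delta')\,c_x^{\rm per}(a,0;E)\,\dd E=I(a)\equiv
\begin{cases}2\int_0^\pi f(2\cos\kappa)\sin l\kappa\,\dd\kappa,&a=ls,\ l\in\Z,\\0,&a\notin s\Z.\end{cases}
\end{equation}
What matters is that $I(a)$ does not depend on $x$. We claim that, for $|a|\leq(M+|N|)s$,
\begin{equation}\label{compare}
\int_\Sigma f(\Delta)\sgn(\Delta')\,c_x(a,0;E)\,\dd E-I(a)\quad\text{is negligible.}
\end{equation}
There are three errors to estimate. First, telescoping the transfer matrices gives
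\[
|c_x(a,0)-c_x^{\rm per}(a,0)|\leq4\pi a^2K_\eta^2e^{\eta|a|}\,|\alpha-r/s|\qquad\text{on }\Sigma.
\]
Second, $f(\Delta)-f(D_x)=O(g^s)$. Third, the integrand in \eqref{floquet} is supported in $\Sigma_s$, and we must remove $\Sigma_s\setminus\Sigma$. As in \cite{AD}, let $d$ be the Hausdorff distance between $\Sigma_s$ and $\Sigma$. Both sets lie in the $d$-neighborhood of $\Sigma_s$, so (A) and (E) give
\[
|\Sigma_s\setminus\Sigma|\leq|\Sigma_s|+2sd-|\Sigma|\leq4\pi g^{s/2}+2sd .
\]
All three quantities are negligible, and \eqref{growth} applies to $c_x^{\rm per}$ on $\Sigma\cup\Sigma_s$ for large $s$. This proves \eqref{compare}.

Finally, $\ang{U^{Ms}\varphi,C\varphi}=\sum_k\zeta_k\,C_{(Ms+kN,k\tN)}$, where the $\zeta_k$ are phase factors independent of $E$ and $\zeta_0=1$. We insert this in \eqref{lim2}. By \eqref{decay}, the sum of the terms with $|k|>s$ is negligible. By \eqref{coef} and \eqref{compare}, each other term equals a phase factor times
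\[
\int_\T\ex(-k\tN x)\,I(Ms+kN)\,\dd x=\delta_{k,0}\,I(Ms),
\]
up to a negligible error. The phase factor is $1$ for $k=0$, and \eqref{lim2} follows.
\end{proof}

We can now show that the absolutely continuous parts at two sites almost exhaust the available spectral weight. The idea of comparing sites separated by a multiple of $s$ comes from Avila's cancellation argument \cite{Avila}. Here \eqref{key} takes the place of his analysis of $SL(2,\R)$ dynamics, and it applies to any number of channels.

\begin{propo}\label{exp}
If $\beta(\alpha)>0$, then $\mu_\theta$ is absolutely continuous for every $\theta$.
\end{propo}

\begin{proof}
Let $0<\epsilon<1$. The open sets $O_M=\{\kappa\in(0,\pi):\sin M\kappa>1-\epsilon\}$ cover every $\kappa\in(0,\pi)$ for which $\kappa/\pi$ is irrational. A partition of unity on a large compact subset of their union gives finitely many functions $f_M\geq0$ as in Proposition \ref{limits}, with $f_M(2\cos\kappa)$ supported in $O_M$, such that
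\[
\sum_Mf_M\leq1,\qquad\sum_Mp_M\geq1-\epsilon,\qquad\text{where}\quad p_M=\frac1\pi\int_0^\pi f_M(2\cos\kappa)\,\dd\kappa .
\]
These functions do not depend on $s$.

The spectral measure of $U^{Ms}\varphi$ is $\mu_{\theta_M}$, with $\theta_M=\theta+\alpha\tN Ms$. Combining \eqref{key} with \eqref{lim2}, and using \eqref{lim1}, we obtain respectively
\[
\int f_M(\Delta)\,\dd(\mu_\theta^{\rm ac}+\mu_{\theta_M}^{\rm ac})\geq2(1-\epsilon)p_M-o(1),\qquad
\int f_M(\Delta)\,\dd(\mu_\theta+\mu_{\theta_M})=2p_M+o(1).
\]
Hence $\int f_M(\Delta)\,\dd\mu_\theta^{\rm sing}\leq2\epsilon p_M+o(1)$. By \eqref{lim1} we also have $\int(1-\sum_Mf_M(\Delta))\,\dd\mu_\theta\leq\epsilon+o(1)$. Adding these bounds and letting $s\to\infty$ gives $\mu_\theta^{\rm sing}(\R)\leq3\epsilon$. Since $\epsilon$ is arbitrary, the singular part vanishes.
\end{proof}

\subsection{Multiplicity}

It remains to count the channels, which can also be done with the commutator function.

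\begin{propo}\label{mult}
Let $\alpha$ be irrational, $g<1$ and $\tN\neq0$. For every $\theta$, the operator $h$ is of type ${\rm AC}(2|\tN|)$ in $\HS_\theta$.
\end{propo}

\begin{proof}
By Propositions \ref{subexp} and \ref{exp}, every basis vector has an absolutely continuous spectral measure. Let $\rho(E)$ be the matrix of spectral densities in the basis $\varphi_\bn$. The spectral multiplicity at $E$ is the rank of $\rho(E)$, so we must show that this rank is $2\tN$ almost everywhere on $\Sigma$.

Fix $E\in\Sigma$. Let $\mathcal S_E$ be the space of sequences on $\Z^2/\Gamma$ which solve $(h-E)u=0$ and are $O(e^{\eta|X|})$ for every $\eta>0$. We split $C=G^+-G^-$, where $G^+$ contains the terms of \eqref{coef} with $a>0$ and $-G^-$ those with $a<0$. These series define matrices on the cylinder with the following properties.\nt{n:green} They satisfy $(h-E)G^\pm=G^\pm(h-E)=1$, their columns grow subexponentially, and each row of $G^\pm$ decays exponentially as $X\to\pm\infty$. In particular, the columns of $C$ lie in $\mathcal S_E$.

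Let $\chi$ be the indicator function of $X\geq0$. The matrix $J=[h,\chi]$ has finitely many non-zero entries. For $u\in\mathcal S_E$ we have $Ju=(h-E)\chi u=-(h-E)(1-\chi)u$, and therefore
\[
CJu=G^+(h-E)\chi u+G^-(h-E)(1-\chi)u=u .
\]
The products are associative because the decay of the rows makes the sums absolutely convergent. Thus $CJ$ is a finite-rank projection onto $\mathcal S_E$, and ${\rm rank}\,C=\dim\mathcal S_E=\tr(CJ)$.

This trace is an integer which depends continuously on $\theta$, so it equals its average over $\theta$. For a step $\bd\in\Z^2$ we have
\[
[W_\bd,\chi]\varphi_\bn=\big(\chi(\bn)-\chi(\bn+\bd)\big)W_\bd\varphi_\bn,\qquad
\sum_{\bn\in\Z^2/\Gamma}\big(\chi(\bn)-\chi(\bn+\bd)\big)=-X(\bd).
\]
The second identity holds because $X$ takes each multiple of $\gcd(N,\tN)$ exactly $\gcd(N,\tN)$ times. By \eqref{fourier}, the average of $\ang{\varphi_\bn,CW_\bd\varphi_\bn}$ is $C_{-\bd}$. Since $C_{(\pm1,0)}=\pm1$ and $C_{(0,\pm1)}=0$, the four terms of $h$ give
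\[
\tr(CJ)=-X(1,0)\,C_{(-1,0)}-X(-1,0)\,C_{(1,0)}=2\tN .
\]

We now compare $\rho(E)$ with $C(E)$. Since $\int\rho_{\bn\bn}\,\dd E=1$, the sum $\sum_\bn(1+X(\bn)^2)^{-1}\rho_{\bn\bn}(E)$ is finite for almost every $E$. As $\rho(E)\geq0$, its columns are then polynomially bounded. They also solve $(h-E)u=0$ for almost every $E$, so they lie in $\mathcal S_E$ and ${\rm rank}\,\rho(E)\leq2\tN$.

Conversely, by using vectors with rational coefficients and continuity, for almost every $E\in\Sigma$ the bound \eqref{key} holds for all finite vectors at once. If $\rho_\psi(E)=0$, replacing $\psi$ by $t\psi$ and letting $t\to\infty$ shows that $C(E)\psi=0$. Hence ${\rm rank}\,\rho(E)\geq{\rm rank}\,C(E)=2\tN$.
\end{proof}

\section{Perspectives}
\label{sec:6}

We have removed the assumption $\lambda\tl\in2\pi\hbar\Z$ from the study of the MP oscillator, and allowed arbitrary modular lattices. At irrational flux the set of energies does not depend on the lattice, while the spectral type and multiplicity depend on it through the subgroup $\Gamma$. Two points remain undetermined in Theorem \ref{main}. One is the multiplicity of the singular continuous spectrum at $g=1$. The other is the distinction between point and singular continuous spectrum in the two singular entries at the threshold $|\ln g|=R(\alpha,x)$, which is a question about the almost Mathieu operator itself.

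Proposition \ref{nobound} already covers anharmonic potentials, and it would be natural to extend section \ref{sec:5} to them. One could also try to use \eqref{key} for the operators with constant hopping and several channels for which all-phase absolute continuity is left open in \cite{WXZ}. Our operators have quasi-periodic hopping, so our result does not settle that question. Finally, applications to quantum cosmology will involve several degrees of freedom. The subgroup $\Gamma$ can then couple different oscillators even when the Hamiltonian does not.

\appendix

\section{Notes and proofs}

The notes are numbered in the order of their first appearance in the text.

\noteitem{n:equiv}
For a rectangular lattice our definition agrees with that of \cite{YG}, up to the phases of the basis vectors. Any other modular lattice is obtained from a rectangular one by an element of $SL(2,\R)$, which acts on the Weyl algebra by an automorphism. Passing from $\varphi_0$ to $\hat W_\X\varphi_0$ multiplies the eigenvalue of $\hat W_\K$ by $e^{i\sigma(\K,\X)/\hbar}$. Each possible joint eigenvalue therefore occurs exactly once. It follows that the representation is irreducible, and that a joint eigenvector in any representation generates a copy of it.

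Thus $\HS^\Lambda_{\rm MP}$ is equivalent to $\HS^{\Lambda'}_{\rm MP}$ exactly when it contains a joint eigenvector for $\Lambda'$. The coefficients of such a vector have constant modulus along the orbits of $\Lambda'$ in $\R^2/\Lambda$, so these orbits must be finite. Conversely, a finite orbit spans a finite-dimensional space invariant under $\Lambda'$, which contains a joint eigenvector. The orbits are finite exactly when $\Lambda\cap\Lambda'$ has rank two. This is an instance of Mackey's criterion for induced representations \cite{Mackey}. The isomorphisms of \cite[Proposition 1]{YG} are of a different kind, since they also transform the labels $\X$ and hence the Hamiltonian.

\noteitem{n:sectors}
The factor $e^{i\sigma(\K,\X)/\hbar}$ of the previous note shows that every phase occurs. Given $(N,\tN)\neq(0,0)$, complete $(N\lambda,\tN\tl)$ to a basis of a lattice $\Lambda$ with cell area $2\pi\hbar$. This vector is primitive in $\Lambda$ and $\Gamma$ has rank one, so $\Gamma=\Z(N,\tN)$.

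If $\Gamma=\Z(0,\tN)$, the vectors $V^b\varphi$ span a space of dimension $|\tN|$. On it, $V$ has the simple eigenvalues $\ex(x)$ with $x\in\T$ and $\tN x=\theta$. The translates of this space by powers of $U$ are orthogonal, so each eigenvector generates a copy of $\pi_x$, and the sector is their direct sum. The case $\Gamma=\Z(N,0)$ is the same with $U$ and $V$ exchanged. If $\Gamma=\{0\}$, we send $\varphi_\bn$ to the function $x\mapsto\pi_x(W_\bn)\delta_0$. These functions form an orthonormal basis of $L^2(\T;\ell^2(\Z))$, which gives the direct integral.

\noteitem{n:growth}
Let $E_0\in\Sigma$ and $t\in\{0,\pm t_0\}$. Over an irrational rotation, $n^{-1}\sup_x\ln\|T_n(x+it)\|$ converges to the Lyapunov exponent \cite{Furman}, which vanishes by (G). Hence $\sup_x\|T_{n_0}(x+it)\|<e^{\eta n_0}$ for some $n_0$. This inequality persists when the flux and the complex energy are near $(\alpha,E_0)$. Submultiplicativity gives \eqref{growth} in this neighborhood, and finitely many such neighborhoods cover $\{\alpha\}\times\Sigma$. A matrix in $SL(2,\C)$ has the same norm as its inverse.

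\noteitem{n:quasi}
The vectors $U^nV^b\varphi$ with $0\leq n<N$ and $b\in\Z$ form an orthonormal basis, so $\|\psi\|^2=\sum_{n=0}^{N-1}\int|u_n|^2\,\dd x$. Applying $U$ to $\psi$ replaces $u_n$ by $u_{n-1}$. Since $V^{-1}U^nV^b=\ex(-n\alpha)U^nV^{b-1}$, applying $V$ multiplies $u_n(x)$ by $\ex(x+n\alpha)$. This gives the first equation in \eqref{quasi}. For the second, $U^NV^{\tN}\varphi=\ex(\theta')\varphi$ implies $U^{n+N}V^{b+\tN}\varphi=\ex(\theta'-Nb\alpha)U^nV^b\varphi$. Therefore
\[
u_{n+N}(x)=\sum_b\ex(Nb\alpha-\theta')\ang{U^nV^b\varphi,\psi}\,\ex\big((b+\tN)x\big)=\ex(\tN x-\theta')\,u_n(x+N\alpha).
\]

\noteitem{n:prufer}
We have $y_n=\im(z_nu_n)=\im(z_{n+1}u_n)$. The two difference equations give $\im(z_{n+1}u_{n+1})=y_{n+1}=\im(z_nu_{n+1})-d_ny_n$. Since $\im(\bar u_nu_{n+1})=w$, the unique solution of these conditions is $z_{n+1}=z_n-d_ny_n\bar u_n/w$, which is \eqref{prufer}.

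The imaginary part of the ratio is $d_n(|u_n|^2-\re(u_n^2z_n/\bar z_n))/2w$. If it vanishes, then either $d_n$ or the whole bracket in \eqref{prufer} vanishes. The bound on the argument follows from $|{\rm Arg}(1+\zeta)|\leq2\pi|\zeta|$ and $|d_n|\leq|t|\,\|v'\|_\infty$.

\noteitem{n:kotani}
Label and normalize the Weyl solutions $u$ and $\bar u$ so that $2\im(u_1\bar u_0)=1$. Their Wronskian is $\pm i$. For $n\geq n'$, the Green function at $E+i0$ is therefore $iu_n\bar u_{n'}$ or $i\bar u_nu_{n'}$, the sign being fixed by the positivity of its imaginary part on the diagonal. In both cases the matrix of spectral densities is $\pi^{-1}\re(u_n\bar u_{n'})$. Moreover $c_x(n,n')=2\im(u_n\bar u_{n'})$, since both sides solve the same initial value problem. These two formulas are \eqref{kotani}.

\noteitem{n:magic}
Let $h_x^{\rm per}$ be the almost Mathieu operator at flux $r/s$. On its Floquet solutions, $\Delta(h_x^{\rm per})-2g^s\cos2\pi sx$ and $U^s+U^{-s}$ both act as $2\cos\kappa$. These operators are therefore equal, and
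\[
\Delta(h_x^{\rm per})\delta_0=\delta_s+\delta_{-s}+2g^s\cos(2\pi sx)\,\delta_0 .
\]
Let $h'$ have the potential of $h_x^{\rm per}$ on $[-s,s]$ and that of $h_x$ elsewhere. Since $\Delta$ has degree $s$, we have $\Delta(h')\delta_0=\Delta(h_x^{\rm per})\delta_0$. Also $\|h'-h_x\|\leq4\pi s|\alpha-r/s|$.

Take $\eta=\gamma/2$, and fix a contour surrounding $\Sigma$ within its complex $\epsilon_\eta$-neighborhood. For large $s$, (D) and \eqref{growth} give $\Delta=O(e^{\eta s})$ on this contour. It then also surrounds the spectrum of $h'$, and both resolvents are uniformly bounded on it. The Cauchy formula and the resolvent identity yield $\|\Delta(h')-\Delta(h_x)\|=O(se^{-\gamma s/2})$.

Thus $(\Delta(h_x)-U^s-U^{-s})\delta_0$ is negligible, uniformly in $x$. Translating $x$ by multiples of $\alpha$ gives the same bound on every column of this matrix. It has at most $2s+1$ non-zero diagonals, so its norm tends to zero. Since $\pi_x$ is faithful, this proves \eqref{magic}.

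\noteitem{n:floquet}
For $0<\kappa<\pi$, the equation $D_x(E)=2\cos\kappa$ has $s$ simple roots $E_j(\kappa)$. Let $u^j$ be the corresponding solutions with $u^j_{n+s}=e^{i\kappa}u^j_n$, normalized over one period. They form an orthonormal basis of $\C^s$. Hence $\sum_ju^j_a\bar u^j_0$ equals $e^{il\kappa}$ if $a=ls$, and vanishes if $a\notin s\Z$. The Feynman--Hellmann formula and the initial conditions for $c_x^{\rm per}$ give
\[
E_j'(\kappa)=-2\im(u^j_1\bar u^j_0),\qquad c_x^{\rm per}(a,0;E_j)=\frac{\im(u^j_a\bar u^j_0)}{\im(u^j_1\bar u^j_0)} .
\]
Since $\Delta'(E_j)E_j'=-2\sin\kappa<0$, we have $\sgn(\Delta')|E_j'|=-E_j'$. Changing variables to $\kappa$ in each band turns the left-hand side of \eqref{floquet} into $2\int_0^\pi f(2\cos\kappa)\im\big(\sum_ju^j_a\bar u^j_0\big)\dd\kappa$, which is $I(a)$.

\noteitem{n:green}
In the representation $\pi_x$, the matrices of $G^\pm$ are $\pm c_x(n,n')$ restricted to $\pm(n-n')>0$. The initial conditions and the antisymmetry of $c_x$ show that they are two-sided inverses of $h_x-E$, entry by entry. A series with finitely many terms for each $a$ is determined by its matrices for all $x$. Hence $(h-E)G^\pm=G^\pm(h-E)=1$ as formal series. Multiplication by $h$ involves only four shifts of the coefficients, so these identities pass to the absolutely convergent matrix elements in $\HS_\theta$.

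The matrix element $\ang{\varphi_\bn,G^\pm\varphi_{\bn'}}$ is a sum over $(a,b)\in\bn-\bn'+\Gamma$ with $\pm a>0$. In this sum the values of $b$ are distinct, and $\tN a-Nb=X(\bn)-X(\bn')\equiv Y$ is fixed. Since $|a|\leq|Y|+|Nb|$, for small $\eta$ the estimate \eqref{decay} bounds each term by $K_\eta e^{\eta|Y|}g^{|b|/2}$. This gives the subexponential growth. If $\pm Y<0$, then $|Nb|=|\tN a-Y|>|Y|$. In that case the sum is empty when $N=0$, and is $O(e^{\eta|Y|}g^{|Y|/(2|N|)})$ otherwise. For small $\eta$ this decays exponentially as $X(\bn')\to\pm\infty$.

\medskip\noindent The last note, taken out of this order, concerns rational flux and is independent of the others.

\noteitem{n:rat}
The expectation value of $U^{sa}V^{sb}$ is the same in all the basis vectors of a sector. It vanishes unless $s(a,b)\in\Gamma$, and is a character of the subgroup of such $(a,b)$. These are the Fourier coefficients of the uniform measure on a coset $\mathcal T$ of the annihilator of that subgroup. At a point of $\mathcal T$, the irreducible representation of $U$ and $V$ has dimension $s$. By (D), the characteristic polynomial of $h$ in it is $\Delta(E)-2\cos\kappa-2g^s\cos\tilde\kappa$. This gives \eqref{bloch}, and shows that $\Delta(h)$ is distributed as the right-hand side of \eqref{bloch}.

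A non-constant real analytic function on a circle or a torus has an absolutely continuous distribution. Since $\Delta$ maps null sets to null sets, the corresponding part of $h$ is absolutely continuous. The function is non-constant on the full torus. For $\Gamma=\Z(N,\tN)$, a component of $\mathcal T$ is parametrized by $(\kappa,\tilde\kappa)=(\kappa_0+\tN t,\tilde\kappa_0-Nt)$. The function is constant on it only if the two cosines cancel, which requires $g=1$ and $|N|=|\tN|$.

\end{document}
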